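\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathscr{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Dv}{\mathcal{D}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title{Hyperbolic entropy of holomorphic foliations with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F$ be a holomorphic foliation with hyperbolic leaves on a compact complex surface. We prove that its hyperbolic entropy is finite, and even bounded by an absolute constant, whatever its singularities are. We also prove that this is false in higher dimension: for every $n\geq4$, some Brody-hyperbolic foliation on a projective manifold of dimension $n$ has infinite entropy.
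\end{abstract}

\maketitle

\section{Introduction}

A holomorphic foliation by curves comes with no time parameter, and this is a basic obstacle to an ergodic theory. When the leaves are hyperbolic, their Poincar\'e metric can be used instead. This covers the typical foliation of $\PP^n$. Indeed, by Glutsyuk~\cite{Glu} and Lins~Neto~\cite{LN}, a foliation of degree at least $2$ with non-degenerate singularities has hyperbolic leaves, and their uniformizations have uniformly bounded derivative at the origin. Foliations with this property are called Brody-hyperbolic. Surveys of the subject can be found in~\cite{FS,Ngu}.

Dinh, Nguy\^en and Sibony~\cite{DNSI} used this time to define an entropy $h(\F)$ of Bowen type. It is the exponential growth rate of the number of leaves that can be told apart on a hyperbolic disk of radius $R$ (see Subsection~\ref{subsecent}). The first question about this invariant is whether it is finite. This is not a formality: in time $R$, the holonomy near a singular point can expand by a double exponential, and a uniformization depends on the whole leaf. The following answers are known.

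\begin{thm}\label{thmknown}
The hyperbolic entropy is finite in each of the following cases.
\begin{enumerate}
\item \emph{(Dinh--Nguy\^en--Sibony~\cite{DNSI})} Smooth compact laminations by hyperbolic Riemann surfaces.
\item \emph{(Dinh--Nguy\^en--Sibony~\cite{DNSII})} Brody-hyperbolic foliations on compact complex surfaces, with linearizable singularities.
\item \emph{(Bacher~\cite{Bac2})} Brody-hyperbolic foliations on compact complex surfaces, with non-degenerate singularities.
\end{enumerate}
\end{thm}

The proofs of (2) and (3) rest on normal forms and on a sharp estimate of the Poincar\'e metric near the singular points (see~\cite{Bac1}). Neither is available for general singularities, and the resulting bounds depend on the foliation. Later, Bacher studied the entropy of harmonic measures~\cite{Bac3} and computed the entropy of some suspensions~\cite{Bac4}. His formula shows that the entropy of a smooth compact lamination can be arbitrarily large. Chen~\cite{Che} recently handled arbitrary isolated singularities for a different problem, the finiteness of the Poincar\'e mass of harmonic currents. Our first result removes every assumption on the singularities from Theorem~\ref{thmknown}~(3), and makes the bound independent of the foliation.

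\begin{thm}\label{thmA}
There is an absolute constant $H$ such that $h(\F)\leq H$ for every singular holomorphic foliation $\F$ with hyperbolic leaves on a compact complex surface.
\end{thm}

One may then expect all Brody-hyperbolic foliations to have finite entropy. Our second result shows that they do not. To our knowledge, it gives the first holomorphic foliation with infinite hyperbolic entropy.

\begin{thm}\label{thmB}
For every $n\geq4$, there is a Brody-hyperbolic singular holomorphic foliation $\F$ on a projective manifold of dimension $n$ such that $h(\F)=+\infty$. More precisely, there are $\eps,c>0$ such that, for all large $R$, at least $\exp(e^{cR})$ Bowen balls of radius $\eps$ up to time $R$ are needed to cover the manifold.
\end{thm}

The singularities of this example are not isolated. So it has no bearing on the conjecture of~\cite{DNSII}, which concerns linearizable singularities in higher dimension. We do not settle the case of dimension $3$, nor that of isolated degenerate singularities in dimension at least $3$. We make no attempt to optimize $H$.

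Let us describe the proof of Theorem~\ref{thmA}. From~\cite{DNSI,DNSII} we keep two tools: the reduction to a transversal, and the comparison of two uniformizations by means of the Beltrami equation and the Schwarz lemma. We use neither cells nor refinements of coverings. To each point $x$ of a transversal, we attach a disk of points whose leaves shadow that of $x$ for a long time. Shadowing is not symmetric, but it implies Bowen closeness as soon as the Poincar\'e metric is almost the same at the two points. So it suffices to bound the number of disjoint disks of this kind.

We do so by volume, in the spirit of Gromov's bound for holomorphic maps~\cite{Gro}. After a reduction of singularities, the foliation has bounded geometry for a logarithmic metric, except near some saddle-nodes. If the leaf of $x$ stays away from their center manifolds, some holonomy map sends the disk of $x$ onto a disk of controlled size. These images cannot overlap much, because a leaf crosses a transversal only $O(e^R)$ times in time $R$. If the leaf of $x$ comes very close to a center manifold, the disk of $x$ may be as small as a triple exponential, and volume is useless. We show that it then contains a point whose leaf \emph{is} a center manifold, and there are few such points.

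Theorem~\ref{thmB} exploits the failure of this last step. We use a singularly perturbed linear equation with a large integer parameter $\lambda$. A solution stays bounded along a certain path of hyperbolic size $O(\log m)$ when $m$ divides $\lambda$, and becomes huge otherwise. This cancellation is of the same nature as the canard phenomenon~\cite{BCDD}. In time $R$, the leaves therefore detect which primes less than $e^{cR}$ divide $\lambda$.

Section~\ref{secprel} recalls the definitions and proves two estimates on uniformizations. In Section~\ref{secred}, we reduce Theorem~\ref{thmA} to a counting criterion. Section~\ref{sechol} controls the distortion of holonomy maps, and Section~\ref{secmet} builds the metrics adapted to the singularities. Theorem~\ref{thmA} is proved in Section~\ref{secend}, and Theorem~\ref{thmB} in Section~\ref{secex}.

\subsection*{Notations}
The unit disk $\D$ carries the Poincar\'e metric $2|d\zeta|/(1-|\zeta|^2)$, with distance $d_P$ and Laplacian $\Delta_P$. We write $\D_r$ for the disk of center $0$ and hyperbolic radius $r$, and $D(z,\varrho)$ for a Euclidean disk. If $B$ is a disk, $sB$ is the concentric disk whose radius is multiplied by $s$. The manifold $M$ carries a Hermitian metric $g_M$, with distance $d$.

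The time $R$ is always large, and we put $Q=e^R$. The letters $C,c$ denote positive constants. They may depend on the foliation, on $\eps$ and on choices of charts, but not on $R$ or on the points considered. In particular, $C\leq Q$. In contrast, $O(1)$, $C_0$, $c_1$ and $c_2$ denote \emph{absolute} constants.

\section{Preliminaries}\label{secprel}

\subsection{Leafwise Poincar\'e metric}

A singular holomorphic foliation $\F$ on a compact complex manifold $M$ is given by local holomorphic vector fields, its \emph{generators}, which vanish in codimension at least two and differ by nowhere vanishing factors. They are the local frames of a line bundle $T_\F$. Their zero set $E$ is the singular set, and the leaves are those of the regular foliation on $M\setminus E$. If $E$ is empty, we put $d(\cdot,E)=1$.

We suppose that all leaves are hyperbolic. For $x\notin E$, let $\phi_x\colon\D\to L_x$ be a uniformization of the leaf through $x$ with $\phi_x(0)=x$, and put $\eta(x)=\|\phi_x'(0)\|$. The foliation is \emph{Brody-hyperbolic} if $\eta$ is bounded. In that case, the $\phi_x$ are uniformly Lipschitz for $d_P$, and every holomorphic map $f$ from $\varrho\D$ to a leaf satisfies
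\begin{equation}\label{brody}
\|f'(\zeta)\|\leq C/(\varrho-|\zeta|).
\end{equation}
Until the end of Section~\ref{secend}, $M$ is a surface, so that $E$ is finite. The next lemma is close to~\cite[Theorem~15]{FS}.

\begin{lem}
The foliation $\F$ is Brody-hyperbolic.
\end{lem}

\begin{proof}
Otherwise, Brody's lemma~\cite{Bro} gives holomorphic maps $f_n$, from larger and larger disks into leaves, which converge to a non-constant map $f\colon\C\to M$. Suppose that $f(\zeta_0)\in E$, and let $X$ be a generator near this point. Near $\zeta_0$, we have $f_n'=\gamma_nX(f_n)$ with $\gamma_n$ holomorphic. The $\gamma_n$ converge on a small circle on which $f$ avoids $E$, hence inside it. Thus $f'=\gamma X(f)$ with $\gamma$ holomorphic, and $f$ is constant by uniqueness for this equation. So $f$ avoids $E$ and takes its values in a leaf, which is impossible.
\end{proof}

The function $\omega(\zeta)=-\log(1-|\zeta|^2)$ satisfies $\Delta_P\omega=1$, and $0\leq\omega\leq r$ on $\D_r$. By the maximum principle,
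\begin{equation}\label{quasih}
\text{if }|\Delta_Pf|\leq C,\text{ then }f\text{ differs from a harmonic function by at most }Cr\text{ on }\D_r.
\end{equation}
By~\eqref{brody}, this applies to the logarithm of the norm of any nowhere vanishing holomorphic section of $\phi_x^*\mathcal L$, where $\mathcal L$ is a Hermitian line bundle on $M$.

The following lemma replaces the local estimates of the Poincar\'e metric. The function $v$ in its proof is essentially the one studied by Brunella~\cite{Bru2}, and also used in~\cite{Che}.

\begin{lem}\label{depth}
For $x$ in a compact subset of $M\setminus E$, $r\geq1$ and $\zeta\in\D_r$, we have
\[d(\phi_x(\zeta),E)\geq\exp(-Ce^{4r}).\]
\end{lem}

\begin{proof}
View $\phi_x'$ as a nowhere vanishing section of $\phi_x^*T_\F$, and put $v=\log|\phi_x'|_{T_\F}-\omega$. The flows of the generators are defined for a uniform time, so $v\geq-C$ by the Schwarz lemma. Moreover, $v(0)\leq C$ and $|\Delta_Pv|\leq C$. By~\eqref{quasih} and Harnack's inequality, $v\leq Ce^{2r}$ on $\D_{r+2}$.

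Let $u_0\leq0$ be a smooth function on $M\setminus E$, equal to $\log|p|$ in a chart centered at each point of $E$. Put $u=u_0\circ\phi_x$, so that $\Delta_Pu\geq-C$. In these charts, generators satisfy $|X(p)|\leq C|p|$. Hence the hyperbolic gradient of $u$ is at most $C(1+e^v)$. It follows that $u\leq u(\zeta)+1$ on the disk of center $\zeta$ and hyperbolic radius $s=\exp(-Ce^{2r})$.

By comparison with the Green function, the harmonic measure of this disk in $\D_{r+2}$, seen from $0$, is at least $ce^{-r}/\log(1/s)\geq ce^{-3r}$. The function $u+C(\omega-r-2)$ is subharmonic and at most $u\leq0$ on $\D_{r+2}$. Its value at $0$ is at least $-Cr$. The two-constants theorem gives $u(\zeta)\geq-Cre^{3r}$.
\end{proof}

\subsection{Hyperbolic entropy}\label{subsecent}

For $a\in E$, let $\phi_a$ be the constant map $a$. Following~\cite{DNSI}, the Bowen distance is
\[d_R(x,y)=\inf_{\theta\in\mathbb R}\ \sup_{\zeta\in\Db_R}d\big(\phi_x(\zeta),\phi_y(e^{i\theta}\zeta)\big).\]
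For $Y\subset M$, let $\Nb(Y,R,\eps)$ be the least number of open $d_R$-balls of radius $\eps$, centered in $Y$, that cover $Y$. The \emph{hyperbolic entropy} is
\[h(\F)=\sup_{\eps>0}\ \limsup_{R\to+\infty}\frac1R\log\Nb(M,R,\eps).\]

\subsection{Shadowing}

Here is a one-sided version of the conformal closeness of~\cite{DNSI}.

\begin{defn}
Let $x,y\notin E$, $\frac12\leq\varrho<1$ and $0<\delta\leq\frac1{10}$. We say that $y$ \emph{$\delta$-shadows $x$ on $\varrho\Db$} if there is a $\mathscr C^1$ map $\Psi\colon\varrho\Db\to\D$ without critical points such that
\[|\Psi(0)|\leq\delta,\qquad|\bar\partial\Psi|\leq\delta|\partial\Psi|,\qquad d(\phi_y\circ\Psi,\phi_x)\leq\delta\ \text{ on }\varrho\Db.\]
\end{defn}

\begin{lem}\label{shadow}
There is an absolute constant $C_0$ such that, with these notations, the following hold.
\begin{enumerate}
\item If $\theta\geq C_0\delta$ and $|\zeta|\leq\varrho-\theta$, then $d_P(0,\Psi(\zeta))\leq\log(1/\theta)+3$.
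\item If $x,y$ lie in a fixed compact subset of $M\setminus E$, if $y$ $Q^{-3}$-shadows $x$ on $\Db_{3R}$ and if $\eta(y)\leq\eta(x)+Q^{-3}$, then $d_R(x,y)\leq C/Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Solving the Beltrami equation~\cite{Ahl}, we write $\Psi=\tau\circ\sigma$. Here, $\sigma$ is a quasiconformal homeomorphism of $\varrho\Db$ fixing $0$ and $\varrho$, and $\tau\colon\varrho\D\to\D$ is holomorphic. We have $|\sigma-\mathrm{id}|\leq C_0\delta/2$. Indeed, extend the coefficient by reflection. The image of a point under the normalized solution depends holomorphically on the coefficient and omits $0,\varrho,\infty$, so the Schwarz lemma applies. In (1), we get $|\sigma(\zeta)|\leq\varrho-\theta/2$, and the Schwarz lemma for $\tau$ concludes.

In (2), $\delta=Q^{-3}$ and $1-\varrho\leq2\delta$. Put $f=\phi_y\circ\tau$. By~\eqref{brody}, $d(f,\phi_x)$ is at most $CQ\delta$ on $\Db_R$, and at most $C\delta$ on $\frac12\D$. Cauchy's estimates near $0$ give
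\[\eta(x)-C\delta\leq\|f'(0)\|\leq(\eta(y)+C\delta)\,|\tau'(0)|.\]
As $\eta(x)\geq c$, we obtain $|\tau'(0)|\geq1-C\delta$. Put $\zeta_0=\tau(0)$ and
\[v(\zeta)=\frac1\zeta\cdot\frac{\tau(\varrho\zeta)-\zeta_0}{1-\bar\zeta_0\tau(\varrho\zeta)}.\]
This function maps $\D$ to $\Db$, and $|v(0)|\geq1-C\delta$. By the Schwarz--Pick lemma, $|v-v(0)|\leq CQ\delta$ on $\D_{R+1}$. So $\tau$ differs from a rotation by at most $CQ\delta$ on $\Db_R$, that is, by at most $CQ^2\delta$ for $d_P$. Since $\phi_y$ is Lipschitz, (2) follows.
\end{proof}

\section{General strategy and reductions}\label{secred}

\subsection{Geometric setup}

Fix a small $\eps>0$. Choose finitely many flow boxes $3\D\times3\D$, with horizontal plaques, which extend beyond their closures in $M\setminus E$. We choose them so that the sub-boxes $\D\times\D$ cover $\{d(\cdot,E)\geq\eps/2\}$. In each of them, we consider the transversals $\T=\{0\}\times\Db$ and $\T'=\{0\}\times2\Db$, which we identify with disks of $\C$. We put $K=Q^{17}$. By Lemma~\ref{depth},
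\begin{equation}\label{K}
d(\phi_x(\zeta),E)\geq e^{-K},\qquad x\in\T',\ \zeta\in\D_{4R}.
\end{equation}

For $x\in\T$, the holonomy along $\phi_x([0,\zeta])$ carries the unit tangent vector of $\T$ to a normal vector $J_x(\zeta)$ at $\phi_x(\zeta)$. The normal bundle of $\F$ extends to $M$ as the line bundle $\det TM\otimes T_\F^*$. Fix a smooth metric on it and put $j_x=\log|J_x|$. Since $J_x$ is holomorphic and does not vanish, $|\Delta_Pj_x|\leq C$. Also, $|j_x(0)|\leq C$. For a Hermitian metric $g$ on $M\setminus E$, we write $|J_x|_g$ for the quotient norm. Generators satisfy $|X|\geq c\,d(\cdot,E)^C$ by the \L ojasiewicz inequality. Therefore,
\begin{equation}\label{norms}
\big|\log|J_x|_{g_M}-j_x\big|\leq CK\quad\text{on }\D_{4R}.
\end{equation}

\begin{lem}\label{mult}
For $p\notin E$ and $r>0$, there are at most $Ce^r$ points $y\in\T'$ with $p\in\phi_y(\D_r)$.
\end{lem}

\begin{proof}
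Such a point belongs to $\phi_p(\D_r)$. Each point of $\phi_p^{-1}(\T')$ is the center of a lifted plaque. These lifts are disjoint, and each contains a hyperbolic disk of constant radius about its center, because $\phi_p$ is Lipschitz. We conclude by comparing areas.
\end{proof}

\subsection{Reduction to counting disks}

The next lemma is a variant of~\cite[Proposition~4.1]{DNSII}.

\begin{lem}\label{transv}
We have $\Nb(M,R,\eps)\leq\operatorname{card}E+CQ^{20}\sum_{\T}\Nb(\T,2R+2,\eps/4)$.
\end{lem}

\begin{proof}
If $\phi_x(\Db_R)$ is contained in the $\eps/2$-neighbourhood of $E$, then $d_R(x,a)<\eps$ for some $a\in E$. Otherwise, $x=\phi_y(\xi)$ with $y$ in some $\T$ and $\xi\in\D_{R+1}$. Take $y'$ among the centers of a minimal covering of $\T$, so that $d(\phi_y,\phi_{y'})<\eps/4$ on $\D_{2R+2}$ after rotating $\phi_y$. Take $\xi'$ with $|\xi-\xi'|\leq Q^{-10}$ in a fixed subset of $\D_{R+1}$ with $CQ^{20}$ elements. The automorphisms $(\zeta+\xi)/(1+\bar\xi\zeta)$ and $(\zeta+\xi')/(1+\bar\xi'\zeta)$ differ on $\Db_R$ by at most $CQ^{-6}$ for $d_P$. Hence $d_R(x,\phi_{y'}(\xi'))<\eps$.
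\end{proof}

\begin{prop}\label{criterion}
Suppose that, for each $\T$ and each large $R$, one can attach to every $x\in\T$ an open disk $B_x\subset\T'$ centered at $x$ in such a way that
\begin{enumerate}
\item every $y\in B_x$ $Q^{-3}$-shadows $x$ on $\Db_{3R}$,
\item a family of pairwise disjoint disks $\frac12B_x$ has at most $Q^{O(1)}$ elements.
\end{enumerate}
If this holds for every small $\eps$, then Theorem~\ref{thmA} is true.
\end{prop}

\begin{proof}
Cut $\T$ into $CQ^3$ sets on which $\eta$ varies by at most $Q^{-3}$. In one of them, consider points at mutual $d_R$-distance at least $\eps/4$. If $x\neq y$ are two such points, Lemma~\ref{shadow}~(2) shows that $y\notin B_x$ and $x\notin B_y$. So $\frac12B_x$ and $\frac12B_y$ are disjoint. Taking maximal families, we get $\Nb(\T,R,\eps/4)\leq Q^{O(1)}$. We conclude by Lemma~\ref{transv}.
\end{proof}

\section{Holonomy in hyperbolic time}\label{sechol}

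\subsection{Tame points}

In this section, $g\geq g_M$ is a smooth Hermitian metric on $M\setminus E$ and $\Lambda\geq Q$.

\begin{defn}
A \emph{$\Lambda$-box} is a holomorphic embedding $\kappa\colon\D^2\to M\setminus E$ which sends every disk $\D\times\{t\}$ into a leaf, and such that the matrix $G$ of $\kappa^*g$ satisfies $\Lambda^{-1}\mathrm{Id}\leq G\leq\Lambda\,\mathrm{Id}$ and $\|dG\|\leq\Lambda$. The center $\kappa(0)$ of such a box is called \emph{$\Lambda$-tame}.
\end{defn}

\begin{lem}\label{flowbox}
Let $p$ be the center of a coordinate bidisk of radius $\Lambda^{-1}$ in $M\setminus E$. Suppose that the matrix of $g$ satisfies the above bounds on it, and that a generator satisfies $|X|\leq\Lambda$ on it and $|X(p)|\geq\Lambda^{-1}$. Then $p$ is $\Lambda^{O(1)}$-tame.
\end{lem}

\begin{proof}
Apply the flow of $X$ to the line through $p$ orthogonal to $X(p)$. By Cauchy's estimates and the inverse function theorem, this defines an embedding of a bidisk of radius $\Lambda^{-O(1)}$. Its first two derivatives and the inverse of its differential are bounded by $\Lambda^{O(1)}$. It remains to rescale.
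\end{proof}

Let $x\in\T$, $\xi\in\D$, and let $\kappa_\xi$ be a $\Lambda$-box centered at $\phi_x(\xi)$. We denote by $\beta_\xi\colon\D\to\D$ the lift of $\kappa_\xi(\cdot,0)$ by $\phi_x$ with $\beta_\xi(0)=\xi$. It is univalent, and
\begin{equation}\label{plaque}
\text{the $\phi_x^*g$-area of $\beta_\xi(s\D)$ is at least $s^2/\Lambda$, for $s\leq1$.}
\end{equation}
We denote by $h_\xi$ the germ at $x$ of the holonomy along $\phi_x([0,\xi])$, from $\T'$ to the second coordinate of $\kappa_\xi$. Then $h_\xi(x)=0$ and
\begin{equation}\label{hJ}
\Lambda^{-1/2}|J_x(\xi)|_g\leq|h_\xi'(x)|\leq\Lambda^{1/2}|J_x(\xi)|_g.
\end{equation}
For $\xi=0$, we always take $\kappa_0(z,t)=(z,x+t)$ in the flow box of $\T$, so that $h_0(y)=y-x$. This is a $\Lambda$-box for all the metrics used below.

\subsection{Bounded distortion}

\begin{prop}\label{distortion}
There is an absolute constant $c_1\geq1$ with the following property. Let $x\in\T$ and $\varrho\D=\D_r$, with $\varrho\geq\frac12$. Suppose that a $\Lambda$-box $\kappa_\xi$ is given for every $\xi\in\varrho\Db$, and that the $\phi_x^*g$-area of $\D_{r+1}$ is at most $\Lambda$. Put $A=\sup_{|\xi|\leq\varrho}|h_\xi'(x)|$. Let $0<\delta\leq\Lambda^{-c_1-1}$ and $B=D(x,\delta/A)$.
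\begin{enumerate}
\item We have $1\leq A\leq\exp(\Lambda^{c_1})$.
\item Every $h_\xi$ extends holomorphically to $B$, and $h_\xi(\frac12B)\supset D\big(0,\delta|h_\xi'(x)|/4A\big)$.
\item Every $y\in B$ $\Lambda^{c_1}\delta$-shadows $x$ on $\varrho\Db$.
\item If $y\in B$, $\theta\geq C_0\Lambda^{c_1}\delta$ and $|\xi|\leq\varrho-\theta$, then $\kappa_\xi\big(\frac12\D\times\{h_\xi(y)\}\big)\subset\phi_y\big(\D_{\log(1/\theta)+6}\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
Call $\xi,\xi'\in\varrho\Db$ \emph{adjacent} if their distance for the length metric $\phi_x^*g$ is at most $2\Lambda^{-4}$. A box contains the $g$-ball of radius $\Lambda^{-1/2}$ about its center. So, for adjacent points, $\kappa_{\xi'}^{-1}\circ\kappa_\xi$ is defined on $\Lambda^{-2}\D^2$. Its second component is a function $b(t)$ with $b(0)=0$ and $\Lambda^{-1}\leq|b'|\leq\Lambda$. By Cauchy's estimates, $b$ is injective and $|b''/b'|\leq\Lambda^{O(1)}$ on a disk of radius $\Lambda^{-O(1)}$. Since $\D$ is simply connected,
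\begin{equation}\label{trans}
h_{\xi'}=b\circ h_\xi
\end{equation}
as germs at $x$.

Take a maximal subset of $\varrho\Db$ which is $\Lambda^{-4}$-separated for $\phi_x^*g$. The corresponding sets $\beta_\xi(\Lambda^{-5}\D)$ are disjoint, and they lie in $\D_{r+1}$ by the Schwarz lemma. By~\eqref{plaque}, there are at most $\Lambda^{12}$ of them. As $\varrho\Db$ is connected, every $\xi\in\varrho\Db$ is the end of a chain $0=\xi_0,\dots,\xi_m=\xi$ of adjacent points with $m\leq\Lambda^{12}+1$. This proves (1).

We show by induction along the chain that $h_{\xi_l}$ is defined on $B$ and satisfies $|h_{\xi_l}|\leq2\delta$. If this holds before the index $l$, then $h_{\xi_l}$ is defined on $B$ by~\eqref{trans}. By the chain rule, for $y\in B$ and $c_1$ large,
\[\left|\log\frac{h_{\xi_l}'(y)}{h_{\xi_l}'(x)}\right|\leq m\Lambda^{O(1)}\delta\leq\frac13.\]
So $|h_{\xi_l}'/h_{\xi_l}'(x)-1|\leq\frac12$ on $B$. This gives $|h_{\xi_l}'|\leq2A$, which completes the induction, and it gives (2) by Rouch\'e's theorem. Moreover,~\eqref{trans} now holds on $B$.

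Fix $y\in B$, and put $y_s=x+s(y-x)$ for $s\in[0,1]$. In the box $\kappa_\xi$, the $g$-orthogonal of the plaques is spanned by a vector field $\partial_t+\alpha(z,t)\partial_z$, with $|\alpha|+\|d\alpha\|\leq\Lambda^{O(1)}$. Put $t_s=h_\xi(y_s)$. This path has length at most $2\delta$. Consider the equation
\[\dot z_s=\alpha(z_s,t_s)\,\dot t_s.\]
By Gr\"onwall's lemma, the map $z_0\mapsto z_1$ is defined on $\frac12\D$ and is $\Lambda^{O(1)}\delta$-close to the identity in $\mathscr C^1$-norm. For $\xi'$ adjacent to $\xi$, take $z_0=\beta_\xi^{-1}(\xi')$ and put $\psi(\xi')=\kappa_\xi(z_1,t_1)$. The curve $\kappa_\xi(z_s,t_s)$ starts at $\phi_x(\xi')$ and is orthogonal to the leaves. By~\eqref{trans}, its second coordinate in $\kappa_{\xi'}$ is $h_{\xi'}(y_s)$. These properties characterize it, so $\psi(\xi')$ does not depend on $\xi$.

We obtain a smooth map $\psi$ on $\varrho\Db$ which locally takes its values in a plaque. The point $\psi(0)$ lies in the plaque of $y$, so we can lift $\psi$ by $\phi_y$ to a map $\Psi$ with $|\Psi(0)|\leq\Lambda^{O(1)}\delta$. The $\mathscr C^1$ estimate bounds the Beltrami coefficient of $\Psi$, and also $d(\psi,\phi_x)$, by $\Lambda^{O(1)}\delta$. This proves (3). Finally, $\psi(\xi)\in\kappa_\xi(\frac12\D\times\{h_\xi(y)\})$, and this half plaque has hyperbolic diameter less than $3$. So (4) follows from Lemma~\ref{shadow}~(1).
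\end{proof}

\section{Metrics adapted to the singularities}\label{secmet}

\subsection{Reduction of singularities}

By Seidenberg's theorem (\cite{Sei}, see also~\cite[Chapter~1]{Bru1}), there is a composition $\pi\colon\wt M\to M$ of blow-ups above $E$ with the following properties.
\begin{itemize}
\item The set $\Dv=\pi^{-1}(E)$ is a normal crossing divisor.
\item At each singular point of the pulled back foliation, the linear part of a generator has a non-zero eigenvalue.
\item The non-invariant components of $\Dv$ are pairwise disjoint and everywhere transverse to the foliation.
\end{itemize}
We identify $\wt M\setminus\Dv$ with $M\setminus E$. As $\pi$ is Lipschitz, a local equation $z$ of a component of $\Dv$ satisfies
\begin{equation}\label{zE}
|z|\geq c\,d(\cdot,E).
\end{equation}

Where $\Dv$ is $\{z=0\}$ or $\{zw=0\}$, we call $(\log z,w)$ or $(\log z,\log w)$ \emph{logarithmic coordinates}. Their coordinate vector fields are frames of the bundle $T\wt M(-\log\Dv)$. We fix a smooth Hermitian metric $g_0$ on this bundle. We view it as a metric on $M\setminus E$, and we scale it so that $g_0\geq g_M$.

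At a regular point, the foliation is generated outside $\Dv$ by a nowhere vanishing local section of $T\wt M(-\log\Dv)$. Indeed, one can take $z\partial_z$ on a non-invariant component $\{z=0\}$, and an ordinary generator elsewhere. At a singular point, a generator $X$ is a section of this bundle. For each component $\{z=0\}$ through the point, the value of $X(z)/z$ at the point is an eigenvalue of $X$. So this section vanishes only at saddle-nodes at which $\Dv$ is smooth and coincides with the strong separatrix. We call these points \emph{exceptional}.

\subsection{Center manifolds}

At an exceptional point, Dulac's normal form gives coordinates on a neighbourhood of $\{|z|\leq r_0,\ |w|\leq1\}$ in which $\Dv=\{z=0\}$ and
\[X=z^{k+1}\partial_z+(w+zb(z,w))\partial_w,\qquad k\geq1,\quad|z\,\partial_wb|\leq\tfrac1{10}.\]
We take these charts disjoint. By the theorem of Hukuhara--Kimura--Matuda (\cite{HKM}, see also~\cite{MR}), a punctured neighbourhood of $z=0$ is covered by finitely many sectors over which $X$ has an invariant holomorphic graph tending to the origin. We shrink $r_0$ and refine the covering. This gives sectors
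\[\Sigma_l^s=\{0<|z|<sr_0,\ |\arg z-\vartheta_l|<s\alpha\},\qquad0<s\leq1,\]
with $\alpha\leq1$, such that the $\Sigma_l^{1/4}$ cover $\{0<|z|<r_0/4\}$. It also gives holomorphic functions $w_l$ on $\Sigma_l^1$ with $|w_l|\leq\frac1{10}$, whose graphs are contained in leaves of $\F$. The function $u_l=w-w_l(z)$ satisfies
\begin{equation}\label{ul}
X(u_l)=a_lu_l,\qquad|a_l-1|\leq\tfrac1{10}.
\end{equation}

Along the flow of $X$, we have $z(\tau)=z(1-k\tau z^k)^{-1/k}$. We fix $\gamma>0$ so small that, for $s\in\{\frac14,\frac12,\frac34\}$,
\begin{equation}\label{zflow}
z\in\Sigma_l^s\ \text{ and }\ |\tau|\leq2\gamma|z|^{-k}\quad\Longrightarrow\quad z(\tau)\in\Sigma_l^{s+1/4}.
\end{equation}
By~\eqref{ul}, the difference of two graphs grows at least like $e^{0.9\tau}$ in positive real time. As it stays bounded by $1$, we get
\begin{equation}\label{flat}
|w_l-w_{l'}|\leq\exp(-\gamma|z|^{-k})\quad\text{on }\Sigma_l^{3/4}\cap\Sigma_{l'}^{3/4}.
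\end{equation}

\begin{defn}
For $N\geq K$, the \emph{core} $\Co_N$ is the union, over all exceptional points and all $l$, of the sets
\[\big\{z\in\Sigma_l^{1/4},\quad|z|^k\leq\gamma/N,\quad|u_l|\leq e^{-N}\big\}.\]
\end{defn}

\subsection{A family of metrics}

For each $l$, choose a smooth cut-off function $\chi_l$ on $M\setminus E$, which is the product of a smooth function of $(z,w)$ and a smooth function of $\arg z$. We take it equal to $1$ on $\Sigma_l^{1/4}\times\frac12\D$ and supported in $\Sigma_l^{1/2}\times\frac34\D$. Put $e_N(z)=e^{-N}+\exp(-\gamma|z|^{-k})$ and
\[g_N=g_0+\sum\chi_l^2\,\frac{|du_l|^2}{|u_l|^2+e_N(z)^2},\]
where the sum runs over all exceptional points and all $l$. On a fixed compact subset of $M\setminus E$, these metrics are bounded in $\mathscr C^1$-norm, uniformly in $N$.

\begin{prop}\label{metric}
There is an absolute constant $c_2\geq1$ such that the following hold for $N\geq K$, $\Lambda_N=N^{c_2}$ and $x\in\T$.
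\begin{enumerate}
\item Every point of $M\setminus E$ outside $\Co_N$ is $\Lambda_N$-tame for $g_N$.
\item For $K'\geq1$, the $g_N$-volume of $\{d(\cdot,E)\geq e^{-K'}\}$ is at most $CN^3K'^2$.
\item On $\D_{4R}$, we have $\big|\log|J_x|_{g_N}-j_x\big|\leq N^2$.
\item The $\phi_x^*g_N$-area of $\D_{3R+10}$ is at most $\Lambda_N$.
\end{enumerate}
\end{prop}

For the last point, we use an inequality of Caccioppoli type.

\begin{lem}\label{cacc}
Let $f$ be a holomorphic map from an open set $U\subset\C$ to $\C^m$, with $e^{-\ell}\leq|f|\leq e^\ell$ for some $\ell\geq1$. For every Lipschitz function $\chi$ with compact support in $U$,
\[\int\chi^2\frac{|f'|^2}{|f|^2}\leq O(1)\,\ell^2\int|\nabla\chi|^2.\]
\end{lem}

\begin{proof}
The function $v=\log|f|^2+2\ell+1$ is subharmonic, $1\leq v\leq5\ell$, and $4|f'|^2/|f|^2=\Delta v+|\nabla v|^2$. Integrating by parts,
\[\int\chi^2\big(v\Delta v+|\nabla v|^2\big)=-2\int\chi v\,\nabla\chi\cdot\nabla v\leq\frac12\int\chi^2|\nabla v|^2+50\ell^2\int|\nabla\chi|^2.\qedhere\]
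\end{proof}

\begin{proof}[Proof of Proposition~\ref{metric}]
(1) Let $p\in M\setminus E$. Suppose first that $p$ is outside the neighbourhoods $\{|z|<r_0/8,\ |w|<1/4\}$ of the exceptional points. Use logarithmic coordinates centered at $p$, or ordinary ones away from $\Dv$, on a bidisk of small constant radius. The denominators in $g_N$ are bounded from below, and the derivatives of the $w_l$ with respect to $\log z$ are bounded on $\Sigma_l^{1/2}$. So $g_N$ is uniformly equivalent to the Euclidean metric and has bounded derivatives. The logarithmic generator is bounded from above and from below. Hence Lemma~\ref{flowbox} applies.

Now let $p=(z_0,w_0)\notin\Co_N$ lie in one of these neighbourhoods. Choose $l$ with $z_0\in\Sigma_l^{1/4}$, and put
\[s=|u_l(p)|+e_N(z_0),\qquad Z=\log(z/z_0),\qquad U=(u_l-u_l(p))/s.\]
We work on the bidisk $|Z|,|U|<c/N$, on which $\chi_l\geq\frac12$. Since $te^{-t}\leq N(e^{-N}+e^{-t})$ for $t\geq0$, we have $|d\log e_N|\leq CN|dZ|$. So $e_N$ is comparable to $e_N(z_0)$ on this bidisk. Let $l'$ be such that $\chi_{l'}$ does not vanish identically on it. By~\eqref{flat}, $|u_{l'}|+e_N$ is comparable to $s$, and $u_{l'}/s$ is a bounded holomorphic function on the double bidisk. By Cauchy's estimates, the matrix of $g_N$ and its derivatives are bounded by $N^{O(1)}$. The terms $g_0$ and $l$ give $g_N\geq c(|dZ|^2+|dU|^2)$.

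In these coordinates, $X=z^k\partial_Z+a_l(u_l/s)\partial_U$ is bounded. As $p\notin\Co_N$, either $|z_0|^k>\gamma/N$, or else $e_N(z_0)\leq2e^{-N}<2|u_l(p)|$. In both cases, $|X(p)|\geq c/N$. We conclude again by Lemma~\ref{flowbox}.

(2) By~\eqref{zE}, the $g_0$-volume of this set is at most $CK'^2$. On the support of $\chi_l$, \eqref{flat} and Cauchy's estimates on disks of relative radius $c/N$ give
\[g_N\leq CN^2\Big|\frac{dz}z\Big|^2+C\frac{|du_l|^2}{|u_l|^2+e^{-2N}}.\]
The corresponding volume is at most $CN^2\cdot K'\cdot N$.

(3) We have $g_M\leq g_N\leq Ce^{2N}d(\cdot,E)^{-C}g_M$. It remains to use~\eqref{K} and~\eqref{norms}.

(4) We apply Lemma~\ref{cacc} three times. Each time, $\chi$ is the product of a cut-off function on $M\setminus E$, composed with $\phi_x$, and of a radial cut-off function between two of the disks $\D_{3R+13},\dots,\D_{3R+10}$. The radial function has Dirichlet integral at most $CQ^3$, and the $\phi_x^*g_M$-area of $\D_{3R+13}$ is at most $CQ^3$.

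First, let $\wt g$ be a smooth Hermitian metric on $\wt M$. Near a point of $E$, the map $\pi$ is the blow-up of an ideal whose generators $f=(f_1,\dots,f_m)$ vanish simultaneously only at this point. There, $\wt g\leq C(g_M+|df|^2/|f|^2)$. By~\eqref{K} and the \L ojasiewicz inequality, we can take $\ell=CK$. With cut-off functions smooth on $M$, we find that the $\wt g$-area of $\D_{3R+12}$ is at most $CK^2Q^3$.

Second, $g_0$ is locally dominated by $\wt g+\sum|dz/z|^2$, where $z$ runs over the equations of the components of $\Dv$. By~\eqref{zE}, we can take $f=z$ and $\ell=CK$. With cut-off functions smooth on $\wt M$, we find that the $g_0$-area of $\D_{3R+11}$ is at most $CK^4Q^3$.

Third, the $\chi_l$ are Lipschitz for $g_0$. We take $f=(u_l,e^{-N})$ and $\ell=N$. We find that the $g_N$-area of $\D_{3R+10}$ is at most $CN^2K^4Q^3\leq N^{O(1)}$.
\end{proof}

\section{End of proof of Theorem~\ref{thmA}}\label{secend}

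We check the hypotheses of Proposition~\ref{criterion}. Let $\varrho_i$ be the Euclidean radius of $\D_{3R+i}$, so that $\varrho_{i+1}-\varrho_i\geq cQ^{-3}$ for $0\leq i\leq10$. We use two of the above metrics, with
\[N_1=Q^2K,\qquad\Lambda_1=\Lambda_{N_1},\qquad N_2=Q^5\Lambda_1^3N_1^2,\qquad\Lambda_2=\Lambda_{N_2}.\]
These four numbers are fixed absolute powers of $Q$. A point $x\in\T$ is \emph{of the first kind} if $\phi_x(\Db_{3R+1})$ avoids $\Co_{N_2}$, and \emph{of the second kind} otherwise. It suffices to define the disks $B_x$, and to count them, for each kind separately.

\subsection{Leaves that avoid the core}

Let $x$ be of the first kind. By Proposition~\ref{metric}, we can choose $\Lambda_2$-boxes $\kappa_\xi$ for $g_{N_2}$, for all $\xi\in\varrho_1\Db$, and Proposition~\ref{distortion} applies. The function $A(\varrho)=\sup_{|\xi|\leq\varrho}|h_\xi'(x)|$ is non-decreasing on $[\varrho_0,\varrho_1]$, with values in $[1,\exp(\Lambda_2^{c_1})]$. Put $\theta=\Lambda_2^{-c_1-1}$. By the pigeonhole principle, there is an interval $[\varrho,\varrho+\theta]\subset[\varrho_0,\varrho_1]$ such that $A(\varrho+\theta)\leq2A(\varrho)$. Choose $\xi$ with $|\xi|\leq\varrho$ and $|h_\xi'(x)|\geq A(\varrho+\theta)/3$.

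We apply Proposition~\ref{distortion} on $(\varrho+\theta)\Db$ with $\delta=\Lambda_2^{-2c_1-2}$, and we call $B_x$ the resulting disk. Condition (1) of Proposition~\ref{criterion} holds. Put
\[V_x=\kappa_\xi\Big(\tfrac12\D\times\tfrac\delta{12}\D\Big).\]
The $g_{N_2}$-volume of $V_x$ is at least $c\delta^2\Lambda_2^{-2}\geq Q^{-O(1)}$. By points (2) and (4) of Proposition~\ref{distortion}, every point of $V_x$ belongs to $\phi_y(\D_r)$ for some $y\in\frac12B_x$, where $r=\log(1/\theta)+6\leq O(1)R$.

Consider now a family of points of the first kind whose disks $\frac12B_x$ are disjoint. By Lemma~\ref{mult}, a point of $M\setminus E$ lies in at most $Q^{O(1)}$ of the sets $V_x$. By Lemma~\ref{depth} and Proposition~\ref{metric}~(2), all the $V_x$ are contained in a single set of volume at most $Q^{O(1)}$. So the family has at most $Q^{O(1)}$ elements.

\subsection{Leaves that enter the core}

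Let $x$ be of the second kind. We first show that the holonomy is largest, on a suitable disk, at a point which lies well inside the core. In this subsection, $\theta=\Lambda_1^{-3}$.

\begin{lem}\label{maxpoint}
There are $\varrho\in[\varrho_4,\varrho_5]$ and $\xi$ with $|\xi|=\varrho$ such that $j_x\leq j_x(\xi)+Q$ on $\varrho\Db$ and $\phi_x(D(\xi,\theta))\subset\Co_{N_1}$.
\end{lem}

\begin{proof}
By~\eqref{quasih}, there is a harmonic function $f$ on $\D_{4R}$ with $f(0)=0$ and $|j_x-f|\leq Q/2$. Let $S(\varrho)$ be its maximum on $\varrho\Db$, reached at a point $\xi_\varrho$ of modulus $\varrho$.

By hypothesis, $\phi_x(\Db_{3R+1})$ contains a point of $\Co_{N_2}$. By~\eqref{ul} and~\eqref{zflow}, the flow of $X$ from this point stays in the chart for complex times $|\tau|\leq N_2/2$. By the Schwarz lemma, its restriction to $|\tau|\leq N_2/4$ lifts to $\D_{3R+3}$. Represent $J_x$ by a multiple of $\partial_w$. In real time $\tau$, the coefficient is multiplied in modulus by at least $e^{0.9\tau}$. By~\eqref{K}, the logarithm of this modulus differs from $j_x$ by at most $CK$. So $f$ oscillates by at least $N_2/5$ on $\D_{3R+3}$. By Harnack's inequality, $0\leq S(\varrho_4)-f\leq CQ^3S(\varrho_4)$ on this disk. Hence $S(\varrho_4)\geq N_2/Q^4$.

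Let $\varrho\in[\varrho_4,\varrho_5]$ and $\xi_\varrho^-=(1-\theta/\varrho)\xi_\varrho$. Harnack's inequality for $S(\varrho)-f$ on $\varrho\D$ gives
\begin{equation}\label{drop}
f(\xi_\varrho)-f(\xi_\varrho^-)\geq\theta S(\varrho)/2\geq QN_1^2/2.
\end{equation}

Suppose that some $\xi'\in D(\xi_\varrho,\theta)$ is not sent to $\Co_{N_1}$. Take a $\Lambda_1$-box for $g_{N_1}$ centered at $\phi_x(\xi')$, and let $\beta=\beta_{\xi'}$. We have $\beta(\frac12\D)\subset\D_{3R+10}$. On this set, $J_x$ is a constant multiple of $\partial_t$ in the coordinates of the box. So, by Proposition~\ref{metric}~(3), $f$ oscillates there by at most $\log\Lambda_1+2N_1^2+Q\leq3N_1^2$. By~\eqref{drop}, $\beta(\frac12\D)$ cannot contain $D(\xi',2\theta)$. Koebe's one-quarter theorem gives $|\beta'(0)|<16\theta$, and Koebe's growth theorem gives $\beta(\frac12\D)\subset D(\xi_\varrho,33\theta)$. By~\eqref{plaque}, this last disk has $\phi_x^*g_{N_1}$-area at least $1/(4\Lambda_1)$.

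Suppose that this happens for every $\varrho\in[\varrho_4,\varrho_5]$. Taking radii spaced by $70\theta$, we get at least $cQ^{-3}\Lambda_1^3$ disjoint such disks. Their total area exceeds $\Lambda_1$, which contradicts Proposition~\ref{metric}~(4). So $\xi=\xi_\varrho$ is suitable for some $\varrho$.
\end{proof}

We now use the original metric $g_M$, with $\Lambda_0=e^{QK}$. By~\eqref{K}, the \L ojasiewicz inequality and Lemma~\ref{flowbox}, all points of $\phi_x(\D_{4R})$ are $\Lambda_0$-tame for $g_M$. The area of $\D_{4R}$ is at most $CQ^4\leq\Lambda_0$. We apply Proposition~\ref{distortion} on the disk $\varrho\Db$ of Lemma~\ref{maxpoint}, with $\delta=\Lambda_0^{-c_1-1}$, and we call $B_x$ the resulting disk. Condition (1) of Proposition~\ref{criterion} holds. By~\eqref{norms}, \eqref{hJ} and Lemma~\ref{maxpoint}, we have $|h_\xi'(x)|\geq A\Lambda_0^{-3}$. Hence
\begin{equation}\label{image}
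h_\xi(\tfrac12B_x)\supset D(0,\Lambda_0^{-c_1-5}).
\end{equation}

In the chart of each exceptional point, we \emph{mark} the points $(z,w_l(z))$ with $z=r_0e^{-m+i\vartheta_l}$, where $m$ is an integer and $1\leq m\leq2K$. There are at most $CK$ marked points, and they do not depend on $x$.

\begin{lem}\label{marked}
There is $y\in\frac12B_x$ such that $\phi_y(\D_r)$ contains a marked point, with $r\leq O(1)R$.
\end{lem}

\begin{proof}
The disk $D(\xi,\theta)$ is sent into the chart of a single exceptional point. Let $z(\zeta)$ be the first coordinate of $\phi_x(\zeta)$. By~\eqref{K} and~\eqref{zE}, $\big|\log|z(\zeta)|\big|\leq2K$ on this disk. Put $\theta'=\theta/(QK)$. Then $\log z(\zeta)$ varies by at most $C/Q$ on $D(\xi,\theta')$. Choose $l$ with $z(\xi)\in\Sigma_l^{1/4}$. On $D(\xi,\theta')$, we have $z(\zeta)\in\Sigma_l^{1/2}$, and $|u_l\circ\phi_x|\leq2e^{-N_1}$ by~\eqref{flat} and the definition of the core. So the map
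\[q(\zeta)=\big(z(\zeta),w_l(z(\zeta))\big)\]
is holomorphic, takes its values in a leaf, and satisfies $d(q,\phi_x)\leq Ce^{-N_1}=C\Lambda_0^{-Q}$.

Put $W=D(\xi,\theta')\cap\varrho\Db$. For $\zeta\in W$, the point $q(\zeta)$ lies in the box $\kappa_\zeta$, and its two coordinates are at most $\Lambda_0^{1-Q}$ in modulus. Call $t(\zeta)$ the second one. By~\eqref{image}, $t(\xi)=h_\xi(y)$ for some $y\in\frac12B_x$. If $\zeta'\in W$ is close enough to $\zeta$, then $q(\zeta)$ and $q(\zeta')$ lie in the same plaque of $\kappa_\zeta$. So $t(\zeta')=b(t(\zeta))$, where $b$ is the injective transition map of~\eqref{trans}. The set where $t(\zeta)=h_\zeta(y)$ is therefore open and closed in $W$, and it is equal to $W$.

Take $\zeta\in W$ with $|\zeta|=\varrho-\theta'/2$. By Proposition~\ref{distortion}~(4), $q(\zeta)\in\phi_y(\D_{\log(2/\theta')+6})$, and $\log(2/\theta')\leq O(1)R$. In the coordinate $\log z$, the graph of $w_l$ is a half-strip contained in a leaf. Since $z(\zeta)\in\Sigma_l^{1/2}$ and $|z(\zeta)|\geq ce^{-K}$, the point $q(\zeta)$ is at hyperbolic distance at most $C$ from a marked point in this half-strip.
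\end{proof}

By Lemma~\ref{mult}, at most $CKe^r\leq Q^{O(1)}$ points $y\in\T'$ have the property of Lemma~\ref{marked}. So a family of disjoint disks $\frac12B_x$ of the second kind has at most $Q^{O(1)}$ elements. Both conditions of Proposition~\ref{criterion} hold, and Theorem~\ref{thmA} is proved.\qed

\section{A foliation with infinite entropy}\label{secex}

\subsection{A singularly perturbed equation}

For an integer $\lambda\geq3$, consider the equation
\begin{equation}\label{ode}
\frac{du}{dy}=\lambda a(y)u+1,\qquad a(y)=1+\Big(1+\frac{i\pi}y\Big)\frac s{s-1},\qquad s=e^y.
\end{equation}
Let $\Omega=\{\Re y>0,\ \Im y>300,\ |s-1|>\frac1{32}\}$. On $\Omega$, we have $\Re\frac s{s-1}\geq\frac12$ and $|\frac s{s-1}|\leq33$, hence $\Re a\geq1$. Moreover, $\Omega$ is stable under positive real translations. So
\[u_\lambda(y)=-\int_0^{+\infty}\exp\Big(-\lambda\int_y^{y+t}a\Big)\,dt\]
is a solution of~\eqref{ode} on $\Omega$, and $|u_\lambda|\leq1$.

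The function $a$ has a simple pole at $y_m=2i\pi m$, with residue $1+\frac1{2m}$. Near $y_m$, we use $s$ as a coordinate. Let $G$ be a primitive of $a\,dy$. Its real part is single-valued around $y_m$. Up to an additive constant, and along paths of bounded length which start at $s=4$ and stay in a compact subset of $\C\setminus\{0,1\}$, the function $G$ converges with its derivatives to $\log(s(s-1))$ as $m\to+\infty$. We fix a large integer $m_0$, and we only consider $m>m_0$. Along a path from $y'$ to $y$, a solution of~\eqref{ode} satisfies
\begin{equation}\label{varconst}
u(y)=e^{\lambda(G(y)-G(y'))}u(y')+\int_{y'}^ye^{\lambda(G(y)-G(t))}\,dt.
\end{equation}

Put $y_*=y_{m_0}+\log4$. We define a path $\Gamma_m$ as follows. It goes vertically from $y_*$ to $y_m+\log4$, and then horizontally to the point where $s=\frac{17}{16}$. It turns twice around $y_m$ along $|s-1|=\frac1{16}$, counterclockwise. Finally, it goes back horizontally to $y_m+\log4$.

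One turn around $y_m$ changes $u_\lambda$ into $u_\lambda+v$, where $v$ solves the homogeneous equation. It multiplies $v$ by $\exp\big(2i\pi\lambda(1+\frac1{2m})\big)=e^{i\pi\lambda/m}$. So the continuation of $u_\lambda$ along $\Gamma_m$ is
\begin{equation}\label{monodromy}
u_\lambda+\big(1+e^{i\pi\lambda/m}\big)v.
\end{equation}

\begin{lem}\label{bounded}
There is $b_0\geq1$, independent of $m$ and $\lambda$, such that the continuation of $u_\lambda$ around $y_m$ is bounded by $b_0$ on $\{\frac1{32}<|s-1|<\frac18,\ |\arg(s-1)|<5\pi\}$.
\end{lem}

\begin{proof}
Start from $s=\frac54$, where $|u_\lambda|\leq1$. Follow the circle $|s-1|=\frac14$ up to the required argument, and then a radius down to the required point $y$. We have $|s(s-1)|\geq\frac{12}{64}$ on the circle, and $|s(s-1)|\leq\frac9{64}$ at the end point. Along the radius, $\log|s(s-1)|$ decreases at rate at least $4-\frac43$. So, if $m_0$ is large, $\Re G$ reaches its minimum on this path at $y$. The path has bounded length, and we conclude by~\eqref{varconst}.
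\end{proof}

\begin{lem}\label{large}
Fix $m$, and let $\lambda\to+\infty$ among the integers not divisible by $m$. Then the continuation of $u_\lambda$ along $\Gamma_m$ tends to infinity, uniformly on $D(y_m+\log4,\frac1{10})$.
\end{lem}

\begin{proof}
The factor $1+e^{i\pi\lambda/m}$ takes finitely many values, none of which is zero. By~\eqref{monodromy}, it suffices to show that $v$ tends to infinity. Put $y'=y_m+\log4$. To turn once around $y_m$ from $y'$, we can follow the boundary $\Gamma$ of $\{|s|<4,\ \Re s>\frac12\}$. By~\eqref{varconst}, up to a term bounded by $2$,
\[v(y')=\int_\Gamma e^{\lambda(G(y')-G(t))}\,dt,\]
where $G(y')$ is the value at the end of the loop.

On $\Gamma$, the function $|s(s-1)|$ has a unique minimum, at $s=\frac12$. This minimum is non-degenerate, and $\frac12$ is a non-degenerate critical point of $\log(s(s-1))$. So, if $m_0$ is large, $G$ has a non-degenerate critical point $y''$ nearby. We can move $\Gamma$ slightly so that $\Re G$ has on it a unique, non-degenerate minimum at $y''$. By Laplace's method,
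\[|v(y')|\sim c_m\lambda^{-1/2}\exp\big(\lambda\,\Re(G(y')-G(y''))\big),\qquad c_m>0.\]
Here, $\Re(G(y')-G(y''))$ is close to $\log48>3$. On $D(y',\frac1{10})$, we have $|a|\leq3$, so $|v|\geq e^{-3\lambda/10}|v(y')|$. This tends to infinity.
\end{proof}

\subsection{The foliation}

Let $(s,y,u,\lambda)$ be coordinates on $(\PP^1)^4$. Consider the rational vector field
\[X=s\,\partial_s+\partial_y+\Big(\lambda\Big(1+\Big(1+\frac{i\pi}y\Big)\frac s{s-1}\Big)u+1\Big)\partial_u.\]
Take four curves of genus $2$, presented as double covers of $\PP^1$. We choose their branch points in $\{|s|<\frac12\}$, $\{\Im y<0\}$, $\{|u|>b_0+2\}$ and $\{|\lambda|<1\}$ respectively. Let $M$ be their product, and $p\colon M\to(\PP^1)^4$ the projection. The pull-back of $X$ defines a singular holomorphic foliation $\F$ on $M$. By the Schwarz lemma on each factor, holomorphic maps $\D\to M$ have uniformly bounded derivative at $0$. So $\F$ is Brody-hyperbolic.

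Over the open set
\[U=\{(s,y,u,\lambda)\in\C^4\ ;\ |s|>\tfrac12,\ s\neq1,\ \Im y>0,\ |u|<b_0+2,\ |\lambda|>1\},\]
the map $p$ is unramified and $\F$ is regular. For each integer $\lambda\geq3$, choose $x_\lambda\in M$ above $(4,y_*,u_\lambda(y_*),\lambda)$. As long as they stay in $U$, the graphs $y\mapsto(e^y,y,u(y),\lambda)$ of the continuations $u$ of $u_\lambda$ lift to the leaf of $x_\lambda$.

\begin{prop}\label{separation}
There are $\eps_0>0$ and $b_1>0$ with the following property. Let $m>m_0$ and $R\geq b_1\log m$. Let $\lambda'$ be an odd multiple of $m$, and let $\lambda$ be an integer not divisible by $m$, large enough in terms of $m$. Then $d_R(x_{\lambda'},x_\lambda)\geq\eps_0$.
\end{prop}

\begin{proof}
We have $e^{i\pi\lambda'/m}=-1$. By~\eqref{monodromy}, $u_{\lambda'}$ comes back to itself after the two turns. By Lemma~\ref{bounded}, its continuation is bounded by $b_0$ on a neighbourhood of constant width of $\Gamma_m$, and the graph over this neighbourhood lies in $U$. So $\Gamma_m$ lifts to a path in the leaf of $x_{\lambda'}$, and then, by $\phi_{x_{\lambda'}}$, to a path $\gamma$ in $\D$ starting at $0$.

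The vertical part of $\Gamma_m$ lies in the quadrant $\{\Re y>\frac12,\ \Im y>300\}\subset\Omega$, in which its hyperbolic diameter is at most $C\log m$. The rest of $\Gamma_m$ has bounded Euclidean length, so its lift has bounded hyperbolic length. By the Schwarz lemma, $\gamma$ is contained in $\D_{b_1\log m}$ for some $b_1$ independent of $m$ and $\lambda'$.

Suppose that $d_R(x_{\lambda'},x_\lambda)<\eps_0$. After rotating $\phi_{x_\lambda}$, the paths $\phi_{x_\lambda}\circ\gamma$ and $\phi_{x_{\lambda'}}\circ\gamma$ are $\eps_0$-close at each time. Along the second one, $|s|\leq4$ and $|u|\leq b_0$. So we can fix $\eps_0$, independently of $m,\lambda,\lambda'$, such that the coordinates $s$ and $u$ of the two paths differ by at most $10^{-3}$.

As long as the projection of $\phi_{x_\lambda}\circ\gamma$ stays in $U$, it is tangent to $X$. So its last coordinate is constant, and its coordinate $y$ is the continuous logarithm of $s$ starting at $y_*$. In particular, $y$ stays within $10^{-2}$ of $\Gamma_m$. The projection therefore remains in a compact subset of $U$, and never leaves $U$. Its coordinate $u$ is then the continuation of $u_\lambda$ along a path which is $10^{-2}$-close to $\Gamma_m$, and it is bounded by $b_0+1$. This contradicts Lemma~\ref{large}.
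\end{proof}

\begin{proof}[End of proof of Theorem~\ref{thmB}]
Let $\mathcal P$ be the set of primes $m$ with $m_0<m\leq e^{R/b_1}$. By Chebyshev's estimate, $\operatorname{card}\mathcal P\geq2e^{cR}$ for some $c>0$ and all large $R$. For $I\subset\mathcal P$, put $\lambda_I=3^j\prod_{m\in I}m$. We take $j$ so large that Proposition~\ref{separation} applies for all $m\in\mathcal P$. The integers $\lambda_I$ are odd. If $I\neq I'$, some $m\in\mathcal P$ divides exactly one of $\lambda_I$ and $\lambda_{I'}$. So the points $x_{\lambda_I}$ are at mutual $d_R$-distance at least $\eps_0$, and
\[\Nb(M,R,\eps_0/2)\geq2^{\operatorname{card}\mathcal P}\geq\exp(e^{cR}).\]
This proves the theorem for $n=4$. For $n>4$, multiply $M$ by $n-4$ curves of genus $2$, and foliate each slice $M\times\{\mathrm{pt}\}$ by $\F$.
\end{proof}

\end{document}
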